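\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{scproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\im}{{\sf im}}
\DeclareMathOperator{\kerr}{{\sf ker}}
\DeclareMathOperator{\LEnd}{{\sf End}^\ast}
\newcommand{\sk}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\HSP}{{\sf H}{\sf S}{\sf P}_{\sf u}}

\begin{document}

\title[Representations over free fields]{Representations of $\ast$-regular rings and modular ortholattices over free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

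\begin{abstract}
It is shown that a $\ast$-algebra over a field has a faithful representation within an anisotropic hermitian space if and only if its involution is proper; the scalars can be taken from a free skew field. Consequently, the variety of all $\ast$-regular rings [modular ortholattices] is generated by its artinian [finite-dimensional] members, and each of these structures has an atomic extension. Homomorphic images are indispensable for this: a $\ast$-regular ring is constructed which is not directly finite, answering a question of Handelman. Finally, a variety of $\ast$-regular rings is shown to be generated by its artinian members as soon as it is generated by its unit-regular ones.
\end{abstract}

\maketitle

\section{Introduction}

A $\ast$-ring is \emph{representable} if it acts faithfully on an inner product space, that is, on a vector space over a division ring endowed with an anisotropic hermitian form, in such a way that $r^\ast$ is the adjoint of $r$. A representable $\ast$-ring is \emph{proper}: $r^\ast r=0$ only for $r=0$. Among the proper regular rings, called $\ast$-\emph{regular}, representations have been obtained for primitive rings with a minimal right ideal (Jacobson and Kaplansky, cf. \cite[Theorem 4.6]{HS}), for the rings of quotients of finite Rickart $C^\ast$-algebras \cite{HS1}, and for subdirectly irreducible semiartinian rings \cite{Hsemi}. There is a parallel concept for modular ortholattices (MOLs for short).

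The main theorem of Herrmann and Semenova \cite[Theorem 11.3]{HS}, which continues work of Tyukavkin, Micol, and Herrmann and Roddy, implies that the representable $\ast$-regular rings [MOLs] are those arising from the endomorphism rings [subspace lattices] of finite-dimensional inner product spaces by means of ultraproducts, subalgebras, and homomorphic images. It leaves open which structures these are. Herrmann and Roddy asked in 1999 whether every $\ast$-regular ring is representable \cite[Problem 5.17]{HR}, and whether there is a MOL outside the variety generated by the finite-dimensional ones \cite[\S 1]{HR}. In view of products of rings of different characteristics, the first question has to be read for subdirectly irreducible rings. Herrmann and Niemann \cite[\S 6]{HN} proved that the two problems are then equivalent.

Our first aim is to solve both. Every proper $\ast$-algebra over a field is representable, regular or not (Theorem \ref{gns}). In particular, every subdirectly irreducible $\ast$-regular ring is representable, and so is every subdirectly irreducible MOL other than a non-desarguean plane (Theorem \ref{main}). Thus, the approximation by finite-dimensional structures in \cite{HS} holds for all $\ast$-regular rings and all MOLs (Corollary \ref{cor}). We use the Gel'fand--Naimark--Segal construction, the state being replaced by the generic linear map into a free skew field. The point is that the resulting form is anisotropic (Theorem \ref{ab}). This is a noncommutative counterpart of the theorem of Amer \cite{amer} and Brumer \cite{brumer} on pairs of quadratic forms; with commuting variables, that theorem fails for three forms \cite{cassels}.

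The second aim is to show that homomorphic images cannot be omitted. We construct a $\ast$-regular ring with elements $s,t$ such that $st=1\neq ts$ (Theorem \ref{handel}). This answers Handelman's question whether $\ast$-regular rings are directly finite, or even unit-regular \cite[Problem 48]{good}. Direct finiteness of representable $\ast$-regular rings was claimed in \cite{Hdf} and retracted in the preprint \cite{Hce}, where a counterexample is proposed. However, the ring given there contains an element with $s^\ast s=1\neq ss^\ast$, which Ara and Menal \cite{AM} have shown to be impossible in a $\ast$-regular ring. For MOLs, a failure of finiteness is due to Bruns and Roddy \cite{BR}.

The strongest statement to hope for is that \emph{every} variety of $\ast$-regular rings is generated by its artinian members \cite[Problem 6]{Hce}; this is the hypothesis under which varieties are matched with classes of spaces in \cite[\S 12]{HS}. We prove it for the variety of all $\ast$-regular rings and for every variety generated by unit-regular rings (Theorem \ref{sub}). The general case is not settled here; it is reduced to simple rings which admit no rank function.

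Section 2 collects what is needed from the literature on representations. Anisotropy over free fields is proved in Section 3 and applied to rings and lattices in Section 4. Section 5 contains the example. Sections 6--7 deal with subvarieties; they do not depend on Section 5.

\section{Rings, lattices, and spaces}

Terminology follows \cite{HS}. Rings have a unit; $M_n(R)$ is endowed with the conjugate transpose $A\mapsto A^\ast$, and $A$ is \emph{hermitian} if $A=A^\ast$. Given a commutative $\ast$-ring $\Lambda$, a $\ast$-$\Lambda$-\emph{algebra} satisfies $(\lambda r)^\ast=\lambda^\ast r^\ast$; in a representation of such, the division ring of scalars is a $\ast$-$\Lambda$-algebra, too. For an inner product space $V_F$, we write $\LEnd(V_F)$ for the $\ast$-ring of endomorphisms having an adjoint, $J(V_F)$ for its ideal of endomorphisms of finite rank, and $\mathbb{L}(V_F)$ for the subspace lattice with the operation $U\mapsto U^\perp$. A MOL is \emph{representable} if it embeds into some $\mathbb{L}(V_F)$.

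In a $\ast$-regular ring $R$, each finitely generated right ideal is generated by a unique projection; these right ideals form a MOL $\mathbb{L}(R)$. Every $a\in R$ has a unique \emph{pseudo-inverse} $a^+$, given by $aa^+a=a$ and $a^+aa^+=a^+$ with $aa^+$ and $a^+a$ projections. With this additional operation, $\ast$-regular rings form a variety; the subalgebras are the regular $\ast$-subrings, and the subvarieties are the $\exists$-varieties of \cite{HS}. The variety ${\sf V}(R)$ generated by $R$ contains each corner $eRe$, $e$ a projection, this being a homomorphic image of $eRe+(1-e)R(1-e)$. As usual, ${\sf H}$, ${\sf S}$, and ${\sf P}_{\sf u}$ stand for homomorphic images, subalgebras, and ultraproducts.

\begin{proposition}\label{known}
Let $V_F$ be an inner product space.
\begin{enumerate}
\item A $\ast$-regular ring $[$a MOL$]$ represented in $V_F$ belongs to $\HSP$ of the class of all $\LEnd(U_F)$ $[$all $\mathbb{L}(U_F)]$, $U$ a finite-dimensional subspace of $V_F$. It has an atomic $\ast$-regular $[$MOL$]$ extension.
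\item The class of representable $\ast$-regular rings $[$MOLs$]$ is closed under ${\sf H}$, ${\sf S}$, and ${\sf P}_{\sf u}$.
\item If the $\ast$-regular ring $R$ is representable, then so is $\mathbb{L}(R)$. Simple Arguesian MOLs of dimension $3$ are representable.
\item $J(V_F)$ is regular, and it is the socle and the smallest non-zero ideal of any subring of $\LEnd(V_F)$ containing it.
\end{enumerate}
\end{proposition}

\begin{proof}
We refer to \cite{HS}: Theorem 10.1 and Propositions 4.5 and 7.3 for (i), Theorem 11.3 for (ii), Propositions 7.8 and 7.7 for (iii), and Proposition 4.4 for (iv).
\end{proof}

\begin{proposition}\label{simple}
\hfill
\begin{enumerate}
\item A subdirectly irreducible $\ast$-regular ring $R$ belongs to the variety generated by its simple corners $eRe$.
\item Every variety of MOLs is generated by its simple members.
\item A simple MOL which is not of dimension $\leq 3$ is isomorphic to $\mathbb{L}(R)$ for a simple $\ast$-regular ring $R$.
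\end{enumerate}
\end{proposition}

\begin{proof}
(i) is \cite[Lemma 2 and Theorem 3]{Hvar} and (ii) is due to \cite{HR2}. Statement (iii) comes from the coordinatization theorems of von Neumann and J\'{o}nsson, see \cite[\S\S 2.3--2.4]{HR} and \cite[\S 6]{HN}.
\end{proof}

\section{Linear matrices over free fields}\label{free}

Let $k$ be a field with involution, possibly the identity, and of any characteristic. Let $M$ be a $k$-vector space with a semilinear map $x\mapsto x^\ast$ satisfying $x^{\ast\ast}=x$, and with a distinguished vector $1=1^\ast\neq 0$. Choose a basis $\{1\}\cup\Xi$ of $M$ and identify $M$ with the space of elements of degree $\leq 1$ in the free algebra $k\langle\Xi\rangle$. The universal field of fractions of $k\langle\Xi\rangle$ is the \emph{free field} $F=F(M)$. Matrices with entries in $M$ are called \emph{linear}, those with entries in $k$ \emph{scalar}. An $n\times n$-matrix over $k\langle\Xi\rangle$ is \emph{full} if it is not a product of an $n\times(n-1)$- and an $(n-1)\times n$-matrix.

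\begin{proposition}\label{cohn}
\hfill
\begin{enumerate}
\item A square matrix over $k\langle\Xi\rangle$ is invertible over $F$ if and only if it is full. A ring homomorphism defined on $k\langle\Xi\rangle$ extends $($uniquely$)$ to $F$ if it makes all full linear matrices invertible.
\item Every $v\in F^n$ can be written as $v=CL^{-1}b$ with $L$ full and linear, $C$ a scalar matrix, and $b$ a scalar column.
\item A linear $n\times n$-matrix $A$ fails to be full if and only if there are subspaces $Y,Z$ of $k^n$ with $Y^\ast AZ=0$ and $\dim Y+\dim Z>n$.
\item For $k=\mathbb{C}$, any full linear matrix becomes invertible under some substitution of complex square matrices for the elements of $\Xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), see \cite[\S 7.5]{cohnfir}; linear matrices suffice since every square matrix is stably associated with a linear one. For (ii), see \cite{CR}. Statement (iii) is \cite[Corollary 6.3.6]{cohnskew}, and (iv) goes back to Amitsur \cite{ami2}, cf. \cite[Proposition 2.4]{vol}.
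\end{proof}

\noindent
The map $x\mapsto x^\ast$ extends to an involution of $k\langle\Xi\rangle$. This preserves fullness, whence it extends to an involution of $F$ by (i).

\begin{theorem}\label{ab}
Let $A$ be a hermitian linear $n\times n$-matrix such that $x^\ast Ax\neq 0$ for all $0\neq x\in k^n$. Then $v^\ast Av\neq 0$ for all $0\neq v\in F^n$.
\end{theorem}

\begin{proof}
Assume that $v\neq 0$ and $v^\ast Av=0$. Consider a linear $d\times(d+1)$-matrix $B$ of rank $d$ over $F$, a scalar matrix $C$, and $g\in F^{d+1}$ such that
\[
Bg=0\quad\text{and}\quad v=Cg.
\]
Such exist by Proposition \ref{cohn}(ii): take $B=(L,\,-b)$, append the entry $1$ to $L^{-1}b$, and append a zero column to $C$. Choose these data with $d\geq 0$ minimal. The kernel of $B$ over $F$ is $gF$. For a subspace $U$ of $k^{d+1}$ put
\[
U^\circ=\{p\in k^d\mid p^\ast BU=0\}.
\]

\begin{claim}\label{c1}
$\dim U+\dim U^\circ\leq d$, unless $U=k^{d+1}$ and $U^\circ=0$.
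\end{claim}

\begin{scproof}
If $U=k^{d+1}$, then $U^\circ=0$ since $B$ has rank $d$. The case $U=0$ is trivial. Let $\dim U=e+1$ with $0\leq e<d$ and suppose $\dim U^\circ\geq d-e$. After scalar changes of bases we have
$B=\left(\begin{smallmatrix}B_1&B_2\\0&B_3\end{smallmatrix}\right)$ with $B_1$ of size $e\times(e+1)$. The kernel of $B_1$ over $F$ is non-zero and, extended by zeros, it is contained in $gF$. Hence $B_1$ has rank $e$, and $g$ vanishes outside its first $e+1$ entries. Now $B_1$, these entries, and the first $e+1$ columns of $C$ contradict minimality of $d$.
\end{scproof}

\begin{claim}\label{c2}
There is a scalar matrix $P$ with $C^\ast AC+B^\ast P+P^\ast B=0$.
\end{claim}

\begin{scproof}
Consider the hermitian linear matrix
\[
H=\begin{pmatrix}C^\ast AC&B^\ast\\ B&0\end{pmatrix}
\]
of size $2d+1$. Comparing dimensions, $B^\ast F^d=\{x\in F^{d+1}\mid g^\ast x=0\}$. Since $g^\ast C^\ast ACg=0$, there is $q\in F^d$ with $C^\ast ACg+B^\ast q=0$. Thus $H$ annihilates the column $(g,q)$ and is not full. By Proposition \ref{cohn}(iii), there are subspaces $Y,Z$ of $k^{d+1}\oplus k^d$ with $Y^\ast HZ=0$ and $\dim Y+\dim Z\geq 2d+2$. As also $Z^\ast HY=0$, we may replace $Y,Z$ by $Y\cap Z$ and $Y+Z$, and so assume $Y\subseteq Z$.

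Let $Y_1,Z_1$ be the projections of $Y,Z$ into $k^{d+1}$ and let $Y_2,Z_2$ be their intersections with $k^d$. Then $Y_2\subseteq Z_1^\circ$ and $Z_2\subseteq Y_1^\circ$, while
\[
(\dim Z_1+\dim Y_2)+(\dim Y_1+\dim Z_2)\geq 2d+2.
\]
Claim \ref{c1} forces $Y_1=Z_1=k^{d+1}$ and $Y_2=Z_2=0$. Therefore, $Y=Z$ is the graph of a linear map $P\colon k^{d+1}\to k^d$, and $Y^\ast HY=0$ is the required equation.
\end{scproof}

Let $U=\kerr P\neq 0$. For $x\in U$, Claim \ref{c2} gives $(Cx)^\ast A(Cx)=0$, whence $Cx=0$ by hypothesis. Applying the equation of Claim \ref{c2} to $x$, we now get $P^\ast Bx=0$. Thus $\im P\subseteq U^\circ$ and $\dim U+\dim U^\circ\geq d+1$. By Claim \ref{c1}, $U=k^{d+1}$. It follows that $C=0$ and $v=0$, a contradiction.
\end{proof}

\section{Existence of representations}

Any non-zero $\ast$-$k$-algebra $R$ may serve as the space $M$ of Section \ref{free}. To keep the two multiplications apart, we write $[r]$ for $r\in R$ viewed as an element of $F(R)$. Thus $r\mapsto[r]$ is injective and $k$-linear, $[1]=1$, and $[r]^\ast=[r^\ast]$.

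\begin{theorem}\label{gns}
A non-zero $\ast$-algebra $R$ over a field $k$ with involution is representable if and only if it is proper. In that case, with $F=F(R)$, left multiplication is a faithful representation of $R$ within the inner product space
\[
V_F=R\otimes_kF,\qquad\sk{r\otimes\alpha}{s\otimes\beta}=\alpha^\ast[r^\ast s]\beta.
\]
\end{theorem}

\begin{proof}
In any representation, $r^\ast r=0$ implies $\sk{rv}{rv}=0$ for all $v$, whence $r=0$. Conversely, let $R$ be proper. The displayed formula defines a hermitian form, the action of $R$ is faithful, and $r^\ast$ acts as the adjoint of $r$. Any non-zero $v\in V$ is of the form $\sum_{i=1}^nr_i\otimes\alpha_i$ with $r_1,\ldots,r_n$ linearly independent over $k$ and $0\neq\alpha\in F^n$. The matrix $A=([r_i^\ast r_j])$ is hermitian and linear. For $0\neq x\in k^n$ one has $x^\ast Ax=[r^\ast r]\neq 0$, where $r=\sum_ir_ix_i\neq 0$. By Theorem \ref{ab}, $\sk{v}{v}=\alpha^\ast A\alpha\neq 0$.
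\end{proof}

\begin{theorem}\label{main}
\hfill
\begin{enumerate}
\item A non-zero $\ast$-regular $\ast$-$\Lambda$-algebra $R$ is representable if and only if, for each $\lambda\in\Lambda$, the element $\lambda 1$ is zero or invertible. In particular, this holds if $R$ is subdirectly irreducible.
\item A subdirectly irreducible MOL is representable if and only if it is Arguesian; the exceptions have dimension $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In a representation, $\lambda 1$ acts as a central scalar, so it is zero or not a zero divisor. In the latter case it is invertible, by regularity. Conversely, under the stated condition, the elements $\lambda 1$ generate a central subfield $k$ of $R$ which is closed under the involution, and Theorem \ref{gns} applies. Finally, a central element of a regular ring generates the same ideal as some central idempotent. Hence the center of a subdirectly irreducible $R$ is a field.

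(ii) For the passage from rings to lattices we follow \cite[\S 6]{HN}. By (i) and Propositions \ref{simple}(iii) and \ref{known}(iii), each simple MOL is representable or of dimension $\leq 3$. By Proposition \ref{known}(ii), the same alternative holds for any ultraproduct of simple MOLs, and then for the homomorphic images of its subalgebras. By Proposition \ref{simple}(ii) and J\'{o}nsson's Lemma, these include every subdirectly irreducible MOL $L$. If $\dim L=3$ and $L$ is Arguesian, then Proposition \ref{known}(iii) applies. If $\dim L\leq 2$, then $L$ is represented in the euclidean plane over a sufficiently large ordered field. Conversely, subspace lattices are Arguesian.
\end{proof}

\begin{corollary}\label{cor}
Every $\ast$-regular ring $[$every MOL$]$ belongs to the variety generated by the artinian $\ast$-regular rings $[$the finite-dimensional MOLs$]$ and embeds into an atomic $\ast$-regular ring $[$an atomic MOL$]$.
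\end{corollary}

\begin{proof}
Both properties pass from the factors to a subdirect product. For subdirectly irreducibles they follow from Theorem \ref{main} and Proposition \ref{known}(i); MOLs of dimension $3$ have them trivially.
\end{proof}

\section{Failure of direct finiteness}

In this section $k=\mathbb{C}$, with complex conjugation, and $D$ is the free field on $\Xi=\{y,y^\ast\}$. We look for a small loop of matrices which encircles the hypersurface $\det Y=0$ and avoids the singularities of a given full matrix. The following lemma is in the spirit of the work of Helton, Klep, and Vol\v{c}i\v{c} on free loci \cite{HKV}; the proof is direct.

\begin{lemma}\label{loop}
For every full linear matrix $A=A(y,y^\ast)$ there are $\ell\geq 1$, a matrix $Y_0\in M_\ell(\mathbb{C})$ of rank $\ell-1$, unit vectors $u,w$ with $Y_0^\ast u=0=Y_0w$, and $\vep>0$ such that $A(Y,Y^\ast)$ is invertible for all
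\[
Y=Y_0+\vep\zeta uw^\ast,\qquad\zeta\in\mathbb{C},\ |\zeta|=1.
\]
\end{lemma}

\begin{proof}
Let $p_m(X)=\det A(Y,Z)$ for a pair $X=(Y,Z)$ of generic $m\times m$-matrices. Then $p_{m+m'}(X\oplus X')=p_m(X)p_{m'}(X')$. By Proposition \ref{cohn}(iv), there is $m_0$ such that $p_m\neq 0$ for all $m=2^sm_0$. For these $m$ write
\[
p_m=(\det Y)^{i_m}(\det Z)^{j_m}q_m,
\]
with $q_m$ divisible by neither of the irreducible polynomials $\det Y$ and $\det Z$. Comparing the factors of $p_{2m}(X\oplus X')=p_m(X)p_m(X')$, we get $i_{2m}\leq i_m$ and $j_{2m}\leq j_m$. Fix $m$ such that equality holds in both, and put $\ell=2m$. Then
\[
q_\ell(X\oplus X')=q_m(X)q_m(X').
\]
By the Nullstellensatz, there are complex pairs $X=(Y,Z)$ and $X'=(Y',Z')$ with $\det Y=0=\det Z'$ and $q_m(X)q_m(X')\neq 0$. Thus $q_\ell$ does not vanish at some pair of singular matrices.

It follows that $q_\ell(ST,T'S')$ is a non-zero polynomial in the entries of $\ell\times(\ell-1)$-matrices $S,T'$ and $(\ell-1)\times\ell$-matrices $T,S'$. A non-zero polynomial in complex variables and their conjugates is non-zero on a dense open set. So we find $Y_0=ST$ of rank $\ell-1$ with $q_\ell(Y_0,Y_0^\ast)\neq 0$. Choose $u,w$ as stated. For small $\vep>0$, all the matrices $Y$ of the lemma satisfy $q_\ell(Y,Y^\ast)\neq 0$. They are invertible, as $Y_0$ maps $w^\perp$ bijectively onto $u^\perp$. Hence $p_\ell(Y,Y^\ast)\neq 0$.
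\end{proof}

\begin{theorem}\label{handel}
There is a subdirectly irreducible $\ast$-regular $\ast$-$\mathbb{C}$-algebra $R$ which is not directly finite. Moreover, $R$ modulo its socle is a division ring, and $\sum_ir_i^\ast r_i=0$ in $R$ only if all $r_i=0$.
\end{theorem}

\begin{proof}
Given a full linear matrix $A$, take the data of Lemma \ref{loop} and let $y$ act on the Hilbert space $H_A=\ell^2(\mathbb{Z},\mathbb{C}^\ell)$ by
\[
(yx)_n=Y_0x_n+\vep uw^\ast x_{n-1}.
\]
Let $P$ be the orthogonal projection onto the sequences supported in $n\geq 0$. Then the following hold.
\begin{itemize}
\item[(a)] $A(y,y^\ast)$ has a bounded inverse.
\item[(b)] $Py-yP$ has rank one.
\item[(c)] $PyP$ is injective, but not surjective, on $PH_A$.
\end{itemize}
Indeed, the Fourier transform turns $y$ into multiplication by the function $Y_0+\vep\zeta uw^\ast$ on the unit circle; this gives (a). The commutator maps $x$ to the sequence with the single entry $\vep uw^\ast x_{-1}$ at $n=0$. If $x\in PH_A$ and $yx=0$, then $u\perp\im Y_0$ yields $Y_0x_n=0$ and $w^\ast x_n=0$ for all $n$, whence $x=0$. Finally, $(yx)_0\in\im Y_0$ for all $x\in PH_A$.

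Let $I$ be the set of finite non-empty sets of full linear matrices, and choose an ultrafilter on $I$ which contains, for each $i\in I$, the set of all $j\supseteq i$. For $i\in I$, form the above space and operators for the diagonal sum of the members of $i$. The (algebraic) ultraproduct of these spaces is a positive definite inner product space $V$ over an ultrapower of $\mathbb{C}$. The ultraproduct of the algebras of bounded operators acts on $V$, with adjoints, and contains operators $y$ and $P$ satisfying (b) and (c). Now (a) holds for \emph{all} full linear matrices. By Proposition \ref{cohn}(i), we obtain a homomorphism of $\ast$-rings from $D$ into $\LEnd(V)$.

The elements $a\in D$ for which $Pa-aP$ has finite rank form a subring. It contains $\mathbb{C}$, $y$, and $y^\ast$, and it is closed under inversion because $Pa^{-1}-a^{-1}P=-a^{-1}(Pa-aP)a^{-1}$. So it is all of $D$. Put $V_+=PV$ and $J=J(V_+)$. It follows that $a\mapsto PaP+J$ is a homomorphism of $\ast$-rings from $D$ into $\LEnd(V_+)/J$, and that
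\[
R=PDP+J
\]
is a $\ast$-subalgebra of $\LEnd(V_+)$. By (c), $V_+$ has infinite dimension, whence $R/J\cong D$. By Proposition \ref{known}(iv), $R$ is subdirectly irreducible with regular socle $J$; thus $R$ is regular \cite[Lemma 1.3]{good}. As $V_+$ is positive definite, the statement on sums holds; in particular, $R$ is proper. Finally, let $t=PyP$ and choose $s\in R$ with $tst=t$. By (c), $st=1\neq ts$.
\end{proof}

\begin{remark}
The ring $R$ is representable, but it embeds neither into a direct product nor into an ultraproduct of artinian rings. Thus ${\sf H}$ cannot be dropped from Proposition \ref{known}(i). Together with Corollary \ref{cor}, the example answers the four questions at the end of \cite{Hvar}: the second in the positive, the others in the negative. The use of a projection which commutes with a division ring up to finite rank is borrowed from Connes' Fredholm module for free groups, cf. Linnell \cite{lin}.
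\end{remark}

\section{Compressions in rank rings}\label{comp}

For rank functions $N$ on regular rings we refer to \cite[Chapters 16 and 19]{good}. They extend to matrices, the $n\times n$ identity having rank $n$, and $N(a-b)$ is a metric for which the ring operations are continuous. In a $\ast$-regular ring $aR\cong a^\ast aR=a^\ast R$, whence $N(a^\ast)=N(a)$.

Throughout this section, $R$ is a simple, non-artinian, $\ast$-regular ring with center $k$, which is complete with respect to a rank function $N$. There are no minimal projections; so any non-zero projection dominates non-zero ones of arbitrarily small rank. Each non-zero corner $gRg$ is a ring of the same kind, with center $kg$ and the normalized rank function.

Given a projection $g$, call $a_1,\ldots,a_r\in Rg$ \emph{free on} $g$ if $\sum_ia_ix_i=0$ with $x_i\in gR$ implies that all $x_i=0$; equivalently, the row $(a_1,\ldots,a_r)$ has rank $rN(g)$. Then $a_1t,\ldots,a_rt$ are free on $t^+t$ for any $t\in gR$. Also, if the $a_i$ lie in $eR$, $e$ a projection, there are
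\begin{equation}\label{dual}
c_j\in eRg\quad\text{with}\quad c_j^\ast a_i=\delta_{ij}g,
\end{equation}
since $\sum_ia_iR$ is a direct summand of $R_R$. The first lemma is a form of Amitsur's lemma \cite{ami1}; we include the argument.

\begin{lemma}\label{ami}
If $e$ is a projection and $a_1,\ldots,a_r\in Re$ are linearly independent over $k$, then $a_1g,\ldots,a_rg$ are free on $g$ for some projection $0\neq g\leq e$.
\end{lemma}

\begin{proof}
Let $V$ be a simple left $R$-module, viewed as a right vector space over its division ring $\Delta$ of endomorphisms; it has infinite dimension. We show by induction on $r$ that, for each finite-dimensional subspace $U$, there is $v\in V$ with $a_1v,\ldots,a_rv$ independent modulo $U$.

Assume this fails for $U$. In this paragraph, $i$ ranges over $1,\ldots,r-1$. Choose $v$ with the $a_iv$ independent modulo $U$. Then $a_rv\equiv\sum a_iv\delta_i$ modulo $U$ for some $\delta_i\in\Delta$. Put $\tau(w)=a_rw-\sum a_iw\delta_i$ and $U'=U+\sum a_iv\Delta$. If the $a_iw$ are independent modulo $U'$, then so are the $a_i(v+w)$, and modulo $U$ we have
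\[
a_rw\equiv\sum a_iw\delta_i',\qquad a_r(v+w)\equiv\sum a_i(v+w)\delta_i''.
\]
Subtracting, and computing first modulo $U'$ and then modulo $U$, we get $\delta_i'=\delta_i''=\delta_i$; that is, $\tau(w)\in U$. Any $x\in V$ is a difference of two such vectors, namely $x+w$ and $w$ with the $a_iw$ independent modulo $U'+\sum a_ix\Delta$. Hence $\tau(V)\subseteq U$. Now $\tau$ is given by a non-zero element of the simple ring $R\otimes_k\Delta^{\rm op}$, and the elements mapping $V$ into a finite-dimensional subspace form an ideal of that ring. So $\dim V$ is finite, a contradiction.

Thus there is $v=ev$ with $a_1v,\ldots,a_rv$ independent. By the Density Theorem there are $x_j\in R$ with $x_ja_iv=\delta_{ij}v$ for $i,j\leq r$. The left ideal generated by $1-e$ and the $x_ja_i-\delta_{ij}$ annihilates $v$; so it equals $R(1-g)$ for a projection $g\neq 0$. Then $g\leq e$ and $x_ja_ig=\delta_{ij}g$.
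\end{proof}

Consider a subspace $W=W^\ast$ of $R$ which contains $1$ and has a finite $k$-basis $w_1,\ldots,w_r$. There is $\rho>0$ such that $N(w)\geq\rho$ for all $0\neq w\in W$. Indeed, the span of the elements of $W$ of rank $<\delta$ is constant for small $\delta$, and its members have rank at most $r\delta$; so it is zero.

\begin{lemma}\label{gen}
Let $h$ and $g\neq 0$ be projections with $N(h)+r(r+1)N(g)<\rho/2$, and let $C$ be a finite-dimensional subspace of $gRg$. Then there are a projection $0\neq g'\leq g$ and $u\in(1-h)Rg'$ such that
\begin{enumerate}
\item the elements $(1-h)w_iu$ are free on $g'$;
\item the elements $u^\ast w_iu$ are linearly independent modulo $g'Cg'$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, observe that (i) alone can be achieved below any non-zero projection $g''$ and for any $h$ with $N(h)<\rho/2$. Namely, the $(1-h)w_i(1-h)$ are linearly independent since $w-(1-h)w(1-h)$ has rank at most $2N(h)$. Lemma \ref{ami} gives $0\neq g_0\leq 1-h$ with the $(1-h)w_ig_0$ free on $g_0$. By simplicity there is $0\neq u\in g_0Rg''$, and we take $g'=u^+u$.

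Write $g$ as a sum of two non-zero orthogonal projections. Below the first, choose $g_1\neq 0$ and $u_1\in(1-h)Rg_1$ satisfying (i). As the $w_j^\ast$ are a basis of $W$, too, \eqref{dual} provides $v_i\in(1-h)Rg_1$ with $u_1^\ast w_jv_i=\delta_{ij}g_1$. Let $h_2$ be the projection generating the right ideal spanned by $h$, $Wu_1$, and the $Wv_i$; then $N(h_2)<\rho/2$. Below the second summand of $g$, choose $g_2\neq 0$ and $u_2\in(1-h_2)Rg_2$ with the $(1-h_2)w_iu_2$ free on $g_2$.

The space $g_1Rg_2$ has infinite dimension over $k$, since for $0\neq x\in g_1Rg_2$ it contains the copy $xRx^+x$ of a corner. Choose $z_1,\ldots,z_r\in g_1Rg_2$ linearly independent modulo $g_1Cg_2$ and put
\[
g'=g_1+g_2,\qquad u=u_1+u_2+\sum_iv_iz_i.
\]
Then $g_1u^\ast w_jug_2=z_j$, which gives (ii). Suppose $\sum_i(1-h)w_iux_i=0$ with $x_i\in g'R$. Multiplying by $1-h_2$ we get $g_2x_i=0$ for all $i$. Thus $ux_i=u_1x_i$, and $g_1x_i=0$ follows.
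\end{proof}

Call $A\in M_n(R)$ \emph{full} if $[A]$ is full, that is, invertible over $F(R)$. By Proposition \ref{cohn}(iii), this depends only on the $k$-linear relations between the entries; and $A$ is full if its image under some $k$-linear map, applied entrywise, is full. For a projection $f$, the \emph{defect} of the compression $fAf$ is
\[
d(A,f)=nN(f)-N(fAf).
\]

\begin{proposition}\label{compress}
For every full hermitian $A\in M_n(R)$ and every $\vep>0$ there is a projection $f\neq 0$ with $d(A,f)\leq\vep N(f)$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all rings under consideration; the case $n=0$ is trivial. Let $W$ be spanned by $1$ and the entries of $A$, with $w_i$, $r$, and $\rho$ as above, and fix $\gamma>0$ with $r(r+2)\gamma<\rho/2$. Let $\mathcal{P}$ consist of the projections $f\neq 0$ such that
\[
w_1f,\ldots,w_rf\text{ are free on }f,\qquad N(f)\leq\gamma,\qquad d(A,f)\leq\vep\gamma+\vep N(f).
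\]
By Lemma \ref{ami}, $\mathcal{P}$ contains projections of small rank. Any chain in $\mathcal{P}$ is a Cauchy net; its limit is an upper bound and belongs to $\mathcal{P}$, by continuity. So $\mathcal{P}$ has a maximal element $f$. If $N(f)=\gamma$ or $d(A,f)=0$, then $d(A,f)\leq 2\vep N(f)$, which suffices as $\vep$ is arbitrary. We assume $N(f)<\gamma$ and $d(A,f)>0$ and construct a larger member of $\mathcal{P}$.

There is a column $0\neq\eta\in(fR)^n$ such that $\theta=A\eta$ satisfies $f\theta=0$. Write $A=\sum_iA_iw_i$ with scalar matrices $A_i$; these have no common kernel vector since $A$ is full. So some $A_i\eta\neq 0$, whence $\theta\neq 0$ by freeness. Write $\theta=\sum_s\lambda_s\theta_s$, where $\lambda_s\in k^n$ and the $\theta_s\in(1-f)R$ form a basis of the span of the entries of $\theta$, and put $\lambda=\lambda_1\neq 0$. By Lemma \ref{ami} and \eqref{dual}, there are a projection $g\neq 0$ with $N(f)+N(g)\leq\gamma$ and $c_0\in(1-f)Rg$ such that
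\[
c_0^\ast\theta g=\lambda g.
\]
Let $X=fAf$, choose $T\in M_n(fRf)$ with $XTX=X$, and put $G=TXT^\ast$. Then $G=G^\ast$, $XGX=X$, and $GAG=GXG=G$; in particular, $N(G)=N(X)$. Put $E_0=c_0^\ast(A-AGA)c_0$.

Let $h$ be the projection generating the right ideal spanned by $Wf$ and $Wc_0$. Then $N(h)\leq r\gamma$, and $hR$ contains the entries of $\theta$, $AG$, and $Ac_0$. Apply Lemma \ref{gen}, with $C$ spanned by the entries of $E_0$, to obtain $g'$ and $u$. With $c=c_0g'+u$ we have
\[
c^\ast\theta g'=\lambda g',\qquad E:=c^\ast(A-AGA)c=g'E_0g'+u^\ast Au.
\]
By Lemma \ref{gen}(ii), some $k$-linear map takes $E$ to $A$. So $E$ is a full hermitian matrix over $g'Rg'$.

Choose $K\in{\rm GL}_n(k)$ such that $K^\ast\lambda$ is the first unit vector, and let $E'$ arise from $K^\ast EK$ by deleting the first row and column. Then $E'$ has rank $m\geq n-2$ over the free field. Being hermitian, it has a full principal submatrix of size $m\leq n-1$, indexed by any $m$ independent columns. By the inductive hypothesis, applied in $g'Rg'$, there is a projection $0\neq e\leq g'$ with
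\[
N(eE'e)\geq(n-2-\vep)N(e).
\]

Let $f'$ be the projection generating $fR+ceR$. Suppose that
\[
\sum_iw_i(x_i+cx_i')=0\quad\text{with }x_i\in fR,\ x_i'\in eR.
\]
Multiplying by $1-h$ and using Lemma \ref{gen}(i), we get $x_i'=0$ and then $x_i=0$. Hence the $w_if'$ are free on $f'$ and, since $1\in W$, one has $N(f')=N(f)+N(e)\leq\gamma$. The $n\times(2n+1)$-matrix $S=\bigl(G,\ \eta e,\ (1-GA)ce\bigr)$ has its entries in $f'R$. From $GAG=G$, $G\theta=0$, and $\eta^\ast\theta=0$ we compute
\[
S^\ast AS=\begin{pmatrix}G&0&0\\0&0&\lambda^\ast e\\0&\lambda e&eEe\end{pmatrix}.
\]
Transforming by $K$ and eliminating with the two entries $e$, we obtain
\[
N(f'Af')\geq N(S^\ast AS)=N(X)+2N(e)+N(eE'e)\geq N(X)+(n-\vep)N(e).
\]
Thus $d(A,f')\leq d(A,f)+\vep N(e)$ and $f<f'\in\mathcal{P}$, a contradiction.
\end{proof}

\section{Varieties generated by artinian members}

We now show that the representation of Theorem \ref{gns} does not lead out of the variety of a rank ring.

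\begin{proposition}\label{inside}
Let $R$ be as in Section \ref{comp} and let $V_F=R\otimes_kF(R)$. Then $\LEnd(U_F)\in{\sf V}(R)$ for every finite-dimensional subspace $U$ of $V_F$.
\end{proposition}

\begin{proof}
Let $I$ consist of the pairs $i=(\Phi,m)$, where $\Phi$ is a finite set of full hermitian matrices over $R$ and $m\geq 1$. Applying Proposition \ref{compress} to the diagonal sum of $\Phi$, choose $f_i\neq 0$ with $d(A,f_i)\leq N(f_i)/m$ for all $A\in\Phi$. Take an ultrafilter on the directed set $I$ containing all its final segments. The families $(a_i)$ for which $N(a_i)/N(f_i)$ tends to $0$ along this ultrafilter form an ideal of $R^I$. Let $Q\in{\sf V}(R)$ be the quotient ring, let $f\neq 0$ be the class of $(f_i)$, and embed $R$ into $Q$ diagonally.

If $T_i\in M_n(f_iRf_i)$ is a quasi-inverse of $X_i=f_iAf_i$, then both $T_iX_i$ and $X_iT_i$ differ from the unit of $M_n(f_iRf_i)$ by matrices of rank $d(A,f_i)$. Therefore, $fAf$ is invertible over $fQf$ for every full hermitian $A$. Passing to $\left(\begin{smallmatrix}0&A\\A^\ast&0\end{smallmatrix}\right)$, the same follows for every full $A$. By Proposition \ref{cohn}(i), $[r]\mapsto frf$ extends to a homomorphism $\varphi\colon F\to fQf$ of $\ast$-$k$-algebras. The map $v\mapsto\tilde v$ from $V$ to $Qf$ given by $r\otimes\alpha\mapsto r\varphi(\alpha)$ satisfies
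\[
\tilde v^\ast\tilde w=\varphi(\sk{v}{w}).
\]
Let $u_1,\ldots,u_n$ be a basis of $U\neq 0$. Each endomorphism of $U_F$ can be written uniquely as $x\mapsto\sum_{j,l}u_j\alpha_{jl}\sk{u_l}{x}$. Assigning to it the element $\sum_{j,l}\tilde u_j\varphi(\alpha_{jl})\tilde u_l^\ast$ of $Q$ preserves sums, products, and the involution. The identity is sent to a projection $p$ with $p\tilde u_1=\tilde u_1\neq 0$. So the simple regular $\ast$-ring $\LEnd(U_F)$ embeds into $pQp\in{\sf V}(R)$.
\end{proof}

\begin{theorem}\label{sub}
For a variety $\mathcal{V}$ of $\ast$-regular rings the following are equivalent:
\begin{enumerate}
\item $\mathcal{V}$ is generated by its artinian members;
\item $\mathcal{V}$ is generated by its unit-regular members;
\item $\mathcal{V}$ is generated by its simple members which admit a rank function.
\end{enumerate}
\end{theorem}

\begin{proof}
Artinian regular rings are unit-regular, so (i) implies (ii). Unit-regularity passes to homomorphic images and corners, and simple unit-regular rings admit rank functions \cite[Chapters 4 and 18]{good}. Thus (ii) implies (iii) by Proposition \ref{simple}(i).

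Assume (iii) and consider a simple $R\in\mathcal{V}$ which admits a rank function. Choose an extreme point $N$ in the compact convex set of these. The $N$-completion $\overline{R}$ is a simple regular ring, complete with respect to the extension of $N$ \cite[Theorems 19.6 and 19.14]{good}. Wedin's identity \cite{wedin}
\begin{align*}
b^+-a^+={}&-b^+(b-a)a^++b^+(b^+)^\ast(b-a)^\ast(1-aa^+)\\
&+(1-b^+b)(b-a)^\ast(a^+)^\ast a^+
\end{align*}
is immediate from the definition of pseudo-inverses, and it gives $N(b^+-a^+)\leq 3N(b-a)$. Hence the involution and pseudo-inversion extend to $\overline{R}$ by continuity, and $\overline{R}$ satisfies all identities of $R$. That is, $\overline{R}\in\mathcal{V}$. If $\overline{R}$ is not artinian, then Theorem \ref{gns} and Propositions \ref{known}(i) and \ref{inside} show that it belongs to the variety generated by artinian members of $\mathcal{V}$. In either case, so does its subalgebra $R$.
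\end{proof}

\begin{remark}
By Proposition \ref{simple}(i) and Theorem \ref{sub}, a variety which is not generated by its artinian members would have to contain a simple $\ast$-regular ring without a rank function. We do not know whether such a ring exists. The ring of Theorem \ref{handel} does not provide one directly, as its simple corners and its simple quotient are artinian.
\end{remark}

\end{document}
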